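\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Permanent Damage in Small-world Random Boolean Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random Boolean networks (RBNs) are a standard setting in which to ask whether a small fault has lasting consequences. Simulations indicate that, at high connectivity, one flipped bit ends up affecting a finite fraction of a small-world RBN. Existing theory, however, either redraws part of the dynamics at every step or stops after a time logarithmic in the system size $N$. Here we keep the links and rules fixed and let time go to infinity before $N$. For any fixed fraction $0<p<1$ of long-range links and any sufficiently large fixed connectivity $K$, we prove that with probability close to one a single flip never heals. On the limit cycle, the two copies differ at about half of the nodes at most times. The damage exponent is therefore exactly one, and its prefactor tends to $1/2$ as $K$ grows. If the perturbed node is held fixed, the same result also covers purely random networks.
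\end{abstract}

\maketitle

\section{Introduction}

A fault in a technological or biological network matters most when its effects do not go away. A wrong bit that is overwritten a few cycles later is harmless, while one that changes the behavior of the whole system for good is not.

In this paper we determine which of the two happens in highly connected small-world random Boolean networks (RBNs). Extending work of Rohlf et al.\ \cite{Rohlf}, Lu and Teuscher \cite{LT} measured the long-time damage $\bar d$ caused by one flipped bit in random, local, and small-world RBNs. They fitted $\bar d\sim N^{\gamma}$ and argued heuristically that $\gamma\to1$ at large connectivity. We prove that small-world networks have $\gamma=1$ at every sufficiently large fixed connectivity, and we find the prefactor up to an error that vanishes as the connectivity grows.

An RBN \cite{Kauffman} has $N$ nodes with states in $\{0,1\}$. Node $i$ reads its incoming links and applies a look-up table $f_i$, whose entries are independent fair bits. All nodes do so simultaneously, which defines a map $F$ and the dynamics
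\begin{equation}
x(t+1)=F(x(t)).
\end{equation}
The network is {\em quenched}: links and tables are drawn only once. The annealed approximation of Derrida and Pomeau \cite{DP} redraws them at each step. For Poisson in-degrees with mean $K$, it predicts that the fraction of damaged nodes evolves by $\Delta\mapsto(1-e^{-K\Delta})/2$. The stable fixed point is positive for $K>2$ and tends to $1/2$ as $K\to\infty$.

For quenched random networks this prediction is known to hold when $N\to\infty$ is taken first \cite{DW,MS}. The closest rigorous results are those of Lynch \cite{Lynch} and Seshadhri et al.\ \cite{Sesh}, who follow a single flip for a small multiple of $\log N$ steps, while neighborhoods are still trees. The latter authors note that the relation between short-run and long-run sensitivity is open. Persistence for exponentially long times has been proved for a process that uses new randomness at every step \cite{CD,MV}. Long-time damage has also been studied by a semi-annealed mapping to percolation \cite{SOG} and by simulation on small-world lattices \cite{FH}. Marcus et al.\ \cite{Marcus} recently computed the distances between fixed points of quenched networks, but these need not be reached from random states. We know of no earlier proof that a single flip leaves extensive damage at infinite time in a quenched RBN with fixed mean connectivity. The obstacle is that the randomness of the network is soon used up, and $F$ is not injective, so even distant trajectories might later merge.

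\section{Damage Spreading}

Let $x(0)$ be uniformly random, and let $y(0)$ differ from it at one uniformly random node $v$. Write $D(x,y)$ for the set of nodes at which two states differ, $D_t=D(x(t),y(t))$, and $\Delta_t=|D_t|/N$. The pair of trajectories is eventually periodic, so we can define
\begin{equation}
\bar d=\E\lim_{T\to\infty}\frac1T\sum_{t<T}|D_t| .
\end{equation}
We use the independent-link version of the networks in \cite{LT}, with mean connectivity $K$ and $p+q=1$.

\paragraph{Local links.}
Each node $i$ has a prescribed neighborhood $V_i\ni i$ of $M\ge K$ nodes, and no node lies in more than $6M$ neighborhoods. This covers lattices, as well as the $M$ nearest neighbors of points in general position in the plane. Each link from $j\in V_i$ to $i$ is present independently with probability $\nu=qK/M$. As in \cite{LT}, self-loops are allowed.

\paragraph{Shortcuts.}
Each node independently receives a Poisson number of further links with mean $pK$. The sources of these {\em shortcuts} are independent and uniform among all nodes. The case $p=1$ is the random topology, and $0<p<1$ is the small-world topology.

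A table has one argument per incoming link. Merging repeated links gives a uniformly random table on the distinct sources, which we call the {\em inputs} of the node, so repetitions are immaterial.

Fix $p_0\in(0,1)$ and $\varepsilon\in(0,1/10)$. We call the pair of trajectories {\em saturated} if the times with $|\Delta_t-1/2|\le\varepsilon$ have limiting frequency at least $1-\varepsilon$.

\begin{theorem}\label{t1}
There is $K_0=K_0(p_0,\varepsilon)$ such that, for fixed $M\ge K\ge K_0$ and all large $N$, the following holds whenever $p\ge p_0$ and $q\ge N^{-1/4}$. The pair is saturated with probability at least $1-\varepsilon$. In particular,
\begin{equation}\label{main}
(1/2-2\varepsilon)N\le\bar d\le(1/2+2\varepsilon)N .
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
If node $v$ is held at its initial value in each copy, the same conclusion holds for all $p\in[p_0,1]$.
\end{theorem}

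Section~\ref{sA} shows that small damage grows along every trajectory. Section~\ref{sB} shows that large damage can collapse only rarely. Together they imply that one permanently damaged node keeps the network saturated (Sec.~\ref{sC}). Section~\ref{sD} shows that local loops create such a node on their own.

The idea that short loops preserve damage comes from the small-$K$ discussion in \cite{LT}. The pruning in Sec.~\ref{sA} is modeled on that used for faulty expander graphs \cite{Upfal}. In Sec.~\ref{sB}, Lemma~\ref{reg} is a variant of the fact that random functions extract randomness \cite{CG}, and the conditioning on past iterates is a discrete relative of Bolthausen's technique \cite{Bolt}.

Throughout, $K$ is large and then $N$ is large. We write $o_K(1)$ for quantities that vanish in this order of limits. A probability is {\em negligible} if it decays faster than every power of $N$, and a property is {\em typical} if it fails with negligible probability. Typical properties survive conditioning on any event whose probability is at least a fixed power of $1/N$. We write $h$ for the binary entropy in bits. For $s\le1/2$ there are at most $2^{h(s)N}$ sets of at most $sN$ nodes.

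\subsection{Growth of Small Damage}\label{sA}

We need only a few properties of the wiring.

\begin{lemma}\label{wire}
Fix $b,\alpha,\eta>0$. For large $K$ the following are typical.

(a) For every set $W$ with $\beta=K|W|/N\le b$, the fractions $\phi_0$ and $\phi_1$ of nodes with no input and with exactly one input in $W$ satisfy
\[
\max\{1-6\beta,\,e^{-7\beta/p_0}\}-\alpha\le\phi_0\le e^{-p_0\beta}+\alpha,\qquad
\phi_1\ge p_0\beta e^{-\beta}(1-6\beta)-\alpha .
\]

(b) For every $W$ with $|W|\ge\eta N$, all but $\alpha N$ nodes receive at least $\eta p_0K/2$ shortcuts from $W$.

(c) All but $\alpha N$ nodes have at most $2K$ incoming links, and no node has more than $N^{1/4}$ outgoing links.
\end{lemma}

\pf (a) Fix $W$. Node $i$ receives a Poisson number of shortcuts from $W$ with mean $p\beta$. It has no local input in $W$ with probability $(1-\nu)^{|V_i\cap W|}$, and the average of $\nu|V_i\cap W|$ over $i$ is at most $6q\beta$. Also $1-\nu\ge e^{-\nu/p_0}$, because $\nu\le1-p_0$. The union bound and Jensen's inequality now give the stated bounds, without $\alpha$, for the expectations. Nodes are independent, so by Hoeffding's inequality a deviation by $\alpha$ has probability at most $2e^{-2\alpha^2N}$. There are only $2^{h(b/K)N}$ sets $W$.

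(b) For fixed $W$ a node fails with probability at most $e^{-\eta p_0K/8}$. The total failure probability is thus at most $4^Ne^{-\alpha\eta p_0KN/8}$.

(c) A node has more than $2K$ incoming links with probability at most $e^{-K/3}$, independently of other nodes. Each out-degree is at most $6M$ plus a Poisson variable with mean $pK$. \epf

The next lemma holds for all states at once, so it can be used at any time. It also allows arbitrary damage outside the set $S$.

\begin{lemma}\label{core}
Let $\delta=1/(24K)$. There are $b,c_1>0$, depending only on $p_0$, such that with $\lambda=c_1K$ the following is typical. For every state $x$ and every set $S'$ that omits at most $bN/K$ nodes, there is a set $S$ that omits at most $bN/K$ nodes such that, for all $y$,
\begin{equation}\label{grow}
|D(x,y)\cap S|\le\delta N\quad\Longrightarrow\quad|D(Fx,Fy)\cap S'|\ge\lambda\,|D(x,y)\cap S| .
\end{equation}
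\end{lemma}

\pf Let $\alpha$ be small, choose $b\ge3$ with $e^{-p_0(b-2)}\le\alpha$, and put $c_1=\alpha/(2b)$. Condition on a wiring that satisfies Lemma~\ref{wire}.

Start with $B=\emptyset$. As long as some $y$ violates (\ref{grow}) for $S=B^c$, add $D(x,y)\setminus B$ to $B$. If this stops while $|B|<(b-1)N/K$, we are done. Otherwise we halt when $|B|$ first reaches that size. We then have states $y_1,y_2,\dots$ and disjoint nonempty sets $A_1,A_2,\dots$, each of size at most $\delta N$, with union $B$ and
\[
A_s\subseteq D(x,y_s)\subseteq A_1\cup\dots\cup A_s .
\]
Call node $i$ {\em deaf} if $(Fy_s)_i=(Fx)_i$ for all $s$. Since each $y_s$ violates (\ref{grow}), at most $\lambda|B|+bN/K\le\alpha N$ nodes are not deaf.

Let $B_1$ be the first union $A_1\cup\dots\cup A_s$ of size at least $\delta N$. Its value of $\beta$ lies in $[1/24,1/12]$. By Lemma~\ref{wire}(a), at least $(p_0/60-\alpha)N$ nodes have exactly one input in $B_1$, and at least $(1-2\alpha)N$ have an input in $B\setminus B_1$. Let $J$ be the set of deaf nodes that have at most $2K$ incoming links and an input in $B\setminus B_1$. Then $|J|\ge(1-4\alpha)N$.

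For $i\in J$, let $P_i$ be its set of inputs in the first $A_s$ that contains any. Let $Q_i$ be its set of inputs in the second such $A_s$, if there is one. Write $x^P$ for $x$ with the nodes of $P$ flipped. Deafness implies
\begin{equation}\label{deaf1}
f_i(x^{P_i})=f_i(x).
\end{equation}
At least $(p_0/60-5\alpha)N$ nodes of $J$ have $|P_i|=1$ and $Q_i$ defined. For these, deafness also implies
\begin{equation}\label{deaf2}
f_i(x^{Q_i})=f_i(x)\quad\text{or}\quad f_i(x^{P_i\cup Q_i})=f_i(x).
\end{equation}
The four table entries involved are distinct. For given $x$, $J$, and $(P_i,Q_i)_{i\in J}$, the probability of (\ref{deaf1}) and (\ref{deaf2}) is therefore at most
\[
2^{-(1-4\alpha)N}(3/4)^{(p_0/60-5\alpha)N}.
\]

There are $2^N$ choices of $x$, at most $2^{h(4\alpha)N}$ of $J$, and at most $2^{h(b/K)N}$ of $B$. To count the sets $P_i,Q_i$, let $s_j$ be the index with $j\in A_{s_j}$. The sets are determined by the signs ($+$, $0$, or $-$) of $s_j-s_{j'}$ for the at most $2K^2N$ pairs $j,j'\in B$ that are inputs of a common node of $J$.

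The maximal number of sign vectors of $g$ linear forms in $n$ variables obeys $\Sigma(g,n)\le\Sigma(g-1,n)+2\Sigma(g-1,n-1)$, since a new hyperplane cuts each face that it crosses into three. Hence $\Sigma(g,n)\le\sum_{k\le n}2^k\binom gk\le(2eg/n)^n$ for $g\ge n$. With $n=|B|$ this gives at most $(4eK^3)^{bN/K}=2^{o_K(1)N}$ choices.

The base-two logarithm of the total failure probability, divided by $N$, is thus at most
\[
4\alpha+h(4\alpha)+o_K(1)-(p_0/60-5\alpha)\log_2(4/3),
\]
which is negative for small $\alpha$ and large $K$. \epf

Given a trajectory $x(t)$, apply Lemma~\ref{core} backward from a time $T$ and let $T\to\infty$ by a diagonal argument. This gives sets $S_0,S_1,\dots$, each omitting at most $bN/K$ nodes, such that (\ref{grow}) holds for $(x,S,S')=(x(t),S_t,S_{t+1})$. We take the lexicographically first such sequence and call its members the {\em cores}. They depend only on the network and on $x(0)$. Put
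\[
L=1+\Big\lceil\frac{\log N}{\log(\lambda/2)}\Big\rceil .
\]
By (\ref{grow}), a flip at any node of $S_0$ leads to $\Delta_t\ge\delta$ at some time $t\le L$.

\subsection{Persistence of Large Damage}\label{sB}

Call a time {\em quiet} if $\Delta_t<\delta$, and {\em intermediate} if $\Delta_t\ge\delta$ and $|\Delta_t-1/2|>\varepsilon$. We will show that any window of $\ell=\lfloor\frac14\log_2N\rfloor$ times contains a bounded number of intermediate times.

Set $\kappa=\min\{\varepsilon/2,p_0/100\}$. Choose $\alpha\le\kappa/4$ and $\eta<1/5$ so small that, with $\xi=3\alpha+2\eta<1/2$ and $\zeta=h(\xi)+2\xi+7\alpha$,
\begin{equation}\label{par}
2\zeta+2\alpha<\min\{p_0/60,\;1-h(1/2-\varepsilon)\}.
\end{equation}
Choose $b'\ge1$ with $e^{-p_0b'}\le\alpha$, and take $K$ so large that $b'/K\le\min\{\eta,p_0/150\}$ and $h(b'/K)<p_0/60$.

Let $u_t$ be the fraction of nodes with an input in $D_t$. Lemma~\ref{wire}(a), applied to $D_t$ or a subset, gives
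\begin{equation}\label{ut}
\Delta_t\ge\delta\Rightarrow u_t\ge p_0/30,\qquad
\Delta_t\ge b'/K\Rightarrow u_t\ge1-2\alpha,\qquad
\Delta_t<\delta\Rightarrow\Delta_{t+1}\le\tfrac14+\alpha .
\end{equation}
In particular, a quiet time is followed by a quiet or an intermediate time.

Let $\sigma=e^{-\eta^2p_0K/8}$. Call a node {\em regular} if it has $k\le2K$ incoming links and $\chi=(-1)^{f_i}$ has the following property. Whenever $z,z'\in\{0,1\}^k$ are random, the pairs $(z_j,z_j')$ are independent, and no value of $z$ has probability above $\sigma^2$, the three numbers
\begin{equation}\label{three}
\E[\chi(z)\one_{z=z'}],\qquad\E[\chi(z)\one_{z\ne z'}],\qquad\E[\chi(z)\chi(z')\one_{z\ne z'}]
\end{equation}
have modulus at most $\alpha$.

\begin{lemma}\label{reg}
Typically all but $\alpha N$ nodes are regular.
\end{lemma}

\pf Fix the law of $(z,z')$. Each number in (\ref{three}) is a multilinear polynomial $Q$ of degree at most two in the independent signs $\chi(\cdot)$. It has no constant term, and its squared coefficients sum to at most $2\sigma^2$. Bonami's inequality \cite[Theorem 9.21]{OD} states that $\|Q\|_s\le(s-1)\|Q\|_2$ for such polynomials and $s\ge2$. Taking $s=K^2$ gives
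\[
\Pb(|Q|>\alpha/2)\le(4K^2\sigma/\alpha)^{K^2}\le e^{-K^2}.
\]
The admissible laws have at most $6K$ parameters, so $e^{O(K\log K)}$ of them approximate all others within $\alpha/4$ in total variation. Such an approximation changes $Q$ by at most $\alpha/2$. Each node is therefore irregular with probability $o_K(1)$, independently of the others. \epf

Now fix an arbitrary initial pair. Two nodes belong to the same {\em class} at time $t$ if they have had the same values as each other, in both copies, at all times before $t$. There are at most $4^t$ classes. We say that $x$ is {\em predictable} at $t$ if some function of the class gives $x_j(t)$ for all but $\eta N$ nodes $j$, and likewise for $y$. We say that $y$ is {\em predictable from $x$} at $t$ if some function of the class and of $x_j(t)$ gives $y_j(t)$ for all but $\eta N$ nodes.

Let $\mathcal F_t$ consist of the local links, the number of shortcuts into each node, the tables, and the values carried by each shortcut in both copies before time $t$. This information determines both trajectories up to time $t$ inclusive. By induction on $t$, a choice of sources is consistent with it exactly when each source lies in the class revealed for that shortcut. Given $\mathcal F_t$, the sources are therefore independent and uniform in their classes.

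Let $X_i=x_i(t+1)$ and $Y_i=y_i(t+1)$, and let $U_i$ indicate that $i$ has an input in $D_t$. Given $\mathcal F_t$, the triples $(U_i,X_i,Y_i)$ are independent.

Suppose that $x$ is unpredictable at $t$. The minority values of $x(t)$ within the classes then number more than $\eta N$ in total. Hence the classes in which both values have frequency at least $\eta/2$ contain more than $\eta N$ nodes. Call a node {\em active for $x$} if it is regular and receives at least $\eta p_0K/2$ shortcuts from these classes. No input pattern of such a node has conditional probability above $(1-\eta/2)^{\eta p_0K/2}\le\sigma^2$. So (\ref{three}) gives, conditionally on $\mathcal F_t$,
\begin{equation}\label{one}
|\Pb(X_i=1)-\tfrac12|\le\alpha,\qquad|\Pb(X_i\ne Y_i)-\tfrac12\Pb(U_i=1)|\le\alpha/2 .
\end{equation}
The same holds with the copies exchanged. For a node active for both copies and any bits $a,a'$,
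\begin{equation}\label{two}
\Pb(U_i=0,X_i=a)\le\tfrac12\Pb(U_i=0)+\tfrac\alpha2,\qquad
\Pb(U_i=1,X_i=a,Y_i=a')\le\tfrac14\Pb(U_i=1)+\tfrac{3\alpha}4 .
\end{equation}

By Lemmas~\ref{wire}(b) and \ref{reg}, typically at most $3\alpha N$ nodes fail to be active for the unpredictable copies, for all initial pairs and times at once. This bound can be checked from $\mathcal F_t$, and we make it part of each event below. An event has {\em cost} $c$ if its probability given $\mathcal F_t$ is at most $2^{-cN}$.

\begin{lemma}\label{cost}
Let $t<\ell$ and $u\in[0,1]$.

(A) The event that a given copy is unpredictable at $t$ and predictable at $t+1$ has cost $1-\zeta$.

(B) The event that both copies are unpredictable at $t$, $u_t\ge u$, and $y$ is predictable from $x$ at $t+1$ has cost $u-\zeta$.

(C) The event that both are unpredictable at $t$, $u_t\ge u$, and both are predictable at $t+1$ has cost $1+u-\zeta$.

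(D) The event that some copy is unpredictable at $t$ and $|\Delta_{t+1}-u_t/2|>\kappa$ has conditional probability at most $2e^{-\kappa^2N/2}$.
\end{lemma}

\pf The classes at time $t+1$ are determined by $\mathcal F_t$. For (A)--(C), fix the predicting functions in one of $2^{O(\sqrt N)}$ ways, and write $\varphi_i,\psi_i$ for their predictions at node $i$. Also fix a set of at most $\xi N$ nodes that contains all inactive and all mispredicted nodes, in one of at most $2^{h(\xi)N}$ ways. Give each remaining node the weight
\[
\text{(A)}\ \ 2\cdot\one[X_i=\varphi_i],\qquad
\text{(B)}\ \ 2^{U_i}\one[Y_i=\varphi_i(X_i)],\qquad
\text{(C)}\ \ 2^{1+U_i}\one[X_i=\varphi_i,\,Y_i=\psi_i].
\]
The weights are conditionally independent. By (\ref{one}) and (\ref{two}), their means are at most $1+4\alpha$. On the event in question their product is at least $2^{(c-2\xi)N}$, with $c=1$, $u$, and $1+u$, respectively. Markov's inequality and the union bound give the costs.

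For (D), $\Delta_{t+1}-u_t/2$ is the average of the independent variables $\one[X_i\ne Y_i]-U_i/2\in[-\frac12,\frac12]$. By (\ref{one}) its mean has modulus at most $2\alpha\le\kappa/2$. Hoeffding's inequality applies. \epf

All four events are determined by $\mathcal F_{t+1}$, so the bounds for different steps multiply. We call a step with $|\Delta_{t+1}-u_t/2|>\kappa$ a {\em slip}. By (\ref{ut}), a step without a slip satisfies
\begin{equation}\label{noslip}
\Delta_t\ge\delta\Rightarrow\Delta_{t+1}\ge b'/K,\qquad\Delta_t\ge b'/K\Rightarrow|\Delta_{t+1}-\tfrac12|\le\varepsilon .
\end{equation}

\begin{lemma}\label{rare}
Let $m=\lceil3/\kappa^2\rceil$. Typically, for every pair of trajectories, any $\ell$ consecutive times include at most $2m$ intermediate times.
\end{lemma}

\pf We treat all initial pairs at once, so we may assume that the window starts at time $0$ and that this time is intermediate. Suppose first that both copies are unpredictable at time $0$, that is, each has more than $\eta N$ zeros and more than $\eta N$ ones. Put
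\[
(\theta,u)=(\delta,\,p_0/30)\ \text{ if }\Delta_0<b'/K,\qquad(\theta,u)=(b'/K,\,1-2\alpha)\ \text{ otherwise}.
\]
Then $\Delta_0\ge\theta$, and $\Delta_t\ge\theta$ implies $u_t\ge u$.

Suppose there is a first time $s\le\ell$ at which both copies are predictable. One of three things has happened.
\begin{enumerate}
\item One copy was predictable before $s$. Then (A) occurred at two different steps.
\item Both were unpredictable before $s$, and $\Delta_{s-1}\ge\theta$. Then (C) occurred.
\item Both were unpredictable before $s$, and $\Delta_{s-1}<\theta$. Then $\Delta_t\ge\theta>\Delta_{t+1}$ for some $t<s-1$. Since $\theta\le\eta$, (B) occurred at that step, and (A) occurred at the last step.
\end{enumerate}
In each case the total cost is at least $1+u-2\zeta$. There are at most $2^{(1+h(\Delta_0))N}$ initial pairs with a given $\Delta_0$. By (\ref{par}) and the choice of $K$, $u-2\zeta$ exceeds $h(\Delta_0)$ by a positive constant. The values of $\Delta_0$ and the steps involved contribute only a polynomial factor. So typically no such $s$ exists for any of these pairs.

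Part (D) now applies at every step. The probability that some pair has $m$ slips in the window is at most $4^N(2\ell)^me^{-3N/2}$, which is negligible. Fewer than $m$ slips divide the window into at most $m$ stretches. By (\ref{noslip}), each stretch contains at most two intermediate times.

It remains to remove the assumption on the initial states. For a fixed state $g$, the relabeling $x\mapsto x\oplus g$ preserves Hamming distances and the law of the network. Take three states $g$ at mutual distances $N/2+O(1)$. A given state is within $\eta N$ of a constant state under at most one of the three relabelings. Every pair therefore satisfies the assumption under at least one of them. \epf

\subsection{RBNs with a Permanently Damaged Node}\label{sC}

Fix a node $r$ and a set $R\ni r$ of at most two nodes. Obtain $G^\circ$ from the network $G$ by deleting all shortcuts from $r$ to nodes outside $R$. In each affected table, keep only the entries in which the deleted links carry $0$.

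The network $G^\circ$ has the law of $G$ conditioned on having no such shortcuts, an event of probability at least $e^{-K}$. Given $G^\circ$, the numbers of deleted shortcuts at the nodes outside $R$ are independent Poisson variables with mean $pK/N$, and the discarded table entries are independent fair bits.

\begin{lemma}\label{source}
Let $Z\ge0$ be determined by $G^\circ$ and the initial states, and bounded by a fixed power of $N$. Suppose that, for some fixed $t_0$, $Z>0$ implies $x_r(t)=0$ for all $t$ and $y_r(t)=1$ for all $t\ge t_0$. Then
\[
\E[Z\,\one_{\rm not\ saturated}]\le o_K(1)\,\E Z+\text{negligible}.
\]
\end{lemma}

\pf We may assume the typical properties for both $G$ and $G^\circ$. Condition on $G^\circ$ and the initial states, with $Z>0$. Then $x$ is also a trajectory of $G^\circ$. Let $S_t$ be its cores in $G^\circ$. In this proof, inputs are those of $G^\circ$.

Let $\mathcal C$ be the set of nodes that lost a shortcut. With probability $1-o_K(1)$ we have $|\mathcal C|\le2K$ and no two nodes of $\mathcal C$ share an input. Indeed, by Lemma~\ref{wire}(c), the expected number of pairs that do is at most $(K/N)^2N^{3/2}$.

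Call a node {\em clean} at $t$ if it lies in $S_{t+1}\setminus R$ and all its inputs lie in $S_t$. By Lemma~\ref{wire}(a), a fraction of the nodes bounded below in terms of $p_0$ is clean. Call a clean node {\em live} if it belongs to $\mathcal C$ and its output differs from $x_i(t+1)$ when the deleted links carry $1$ and the other links carry their values in $x(t)$.

Clean nodes are live independently, each with probability $(1-e^{-pK/N})/2$. The number $n_t$ of live nodes thus has mean at least $2c_2K$, for some $c_2=c_2(p_0)>0$. Call $t$ {\em primed} if $n_t\ge c_2K$. By Chernoff's bound, a given time fails to be primed with probability at most $e^{-c_2K/4}$.

Let $\mu_t=|D_t\cap S_t|$. At a quiet time $t\ge t_0$,
\begin{equation}\label{rec}
\mu_{t+1}\ge\lambda\mu_t-2K,\qquad\mu_{t+1}\ge n_t-\mu_t .
\end{equation}
The first bound follows from (\ref{grow}), because outside $\mathcal C$ the copy $y$ is updated as in $G^\circ$. For the second, a live node with no input in $D_t\cap S_t$ has no damaged input at all, so it belongs to $D_{t+1}\cap S_{t+1}$. Each node of $D_t\cap S_t$ is an input of at most one live node.

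If $t$ is quiet and primed, the second bound gives $\max\{\mu_t,\mu_{t+1}\}\ge c_2K/2$. From then on, for large $K$, the first bound multiplies $\mu$ by at least $\lambda/2$ at each quiet step. The times $t,\dots,t+L$ therefore cannot all be quiet.

Consequently, in a maximal run of quiet times after $t_0$, only the last $L$ can be primed. Every finite run is followed by an intermediate time. By Lemma~\ref{rare}, the limiting frequency of times that are quiet or intermediate is at most
\[
\liminf_{T\to\infty}\frac{\#\{t<T\text{ not primed}\}}T+\frac{2m(L+1)}\ell .
\]
The second term is $o_K(1)$, since $L/\ell\to4/\log_2(\lambda/2)$. By Fatou's lemma, the first has expectation at most $e^{-c_2K/4}$. Markov's inequality completes the proof. \epf

\noindent{\em Proof of Theorem~\ref{t2}.}
Condition on $v$, and name the copies so that $x_v(0)=0$. Holding $v$ fixed is equivalent to conditioning on the event that its only incoming link is a shortcut from itself and that its table is the identity. This event has probability of order $1/N$. Apply Lemma~\ref{source} with $r=v$, $R=\{v\}$, and $Z$ its indicator. \epf

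\subsection{RBNs with Small-World Links and a Single Flip}\label{sD}

We now show that a transient flip produces a permanently damaged node. Let $w\in V_r\setminus\{r\}$. We call $(w,r)$ a {\em latch} if the following hold. Both nodes are $0$ in $x(0)$. The only local input of $w$ is $w$, and those of $r$ are $r$ and $w$. Each node receives exactly two shortcuts, carrying values $s_1,s_2$ and $s_3,s_4$ respectively, and the tables are
\begin{equation}\label{latch}
w\leftarrow w\vee(s_1\oplus s_2),\qquad r\leftarrow r\vee\big(\neg w\wedge(s_3\oplus s_4)\big).
\end{equation}
This event involves three local links. Its probability $\omega$ is at least $c(K,M,p_0)\,q^3$ with $c(K,M,p_0)>0$, so $\omega$ is at least of order $N^{-3/4}$.

Put $\tau=L+2$. A latch with $v\notin\{w,r\}$ {\em records} if
\begin{enumerate}
\item the sources of $s_1,s_2$ are in the same class at time $\tau$ and have different values in $x(\tau)$;
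\item the sources of $s_3,s_4$ are in the same class at time $\tau$, have equal values in $x(\tau)$, and have different values in $y(\tau)$.
\end{enumerate}
In that case $w$ and $r$ are $0$ in both copies up to time $\tau$. At time $\tau+1$, node $r$ switches on in $y$ and stays on. In $x$, node $w$ switches on instead and keeps $r$ off forever. This is the situation of Lemma~\ref{source}.

For a history $H$ of the two copies up to time $\tau$, let $\varrho(H)$ be the probability that four independent uniform nodes satisfy conditions 1 and 2. The {\em pinned history} is the one obtained when $w$ and $r$ are held at $0$ in both copies.

\begin{lemma}\label{rich}
For any given $w$ and $r$, with probability $1-o_K(1)$ we have $v\notin\{w,r\}$ and the pinned history satisfies $\varrho\ge N^{-1/8}$.
\end{lemma}

\pf Pinning amounts to conditioning on $w$ and $r$ having zero tables and zero initial states. This event has probability bounded below independently of $N$, so typical properties persist.

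The initial pair is independent of the network, so Lemma~\ref{cost} applies without a union bound over pairs. Typically both copies are unpredictable at time $0$, and none of (A), (D), or (B) with $u=1-2\alpha$ occurs before time $\ell$. Moreover, $v\in S_0\setminus\{w,r\}$ with probability $1-o_K(1)$. Then $\Delta_t\ge\delta$ for some $t\le L$, and (\ref{noslip}) gives $\Delta_{\tau-1}\ge b'/K$. Since $\tau\le\ell$, it follows that at time $\tau$ the copy $x$ is unpredictable and $y$ is not predictable from $x$.

Let $m_j$ be the number of nodes with the minority value of $x(\tau)$ in class $j$. Then $\sum_jm_j>\eta N$. By the Cauchy--Schwarz inequality, condition 1 has probability at least $2\sum_jm_j^2/N^2\ge2\eta^24^{-\tau}$. Splitting each class according to $x(\tau)$, the same argument gives at least $\eta^24^{-\tau}$ for condition 2. Thus $\varrho\ge\eta^416^{-\tau}$, which exceeds $N^{-1/8}$ for large $K$ and $N$. \epf

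\noindent{\em Proof of Theorem~\ref{t1}.}
Choose greedily $n=\lfloor N/(14M)\rfloor$ disjoint pairs $(w_k,r_k)$ with $w_k\in V_{r_k}\setminus\{r_k\}$. Let $H$ be the true history, and define
\[
Z_k=\frac{\one[(w_k,r_k)\text{ is a latch that records}]\;\one[\varrho(H)\ge N^{-1/8}]}{\omega\,\varrho(H)},\qquad Z=\sum_{k=1}^nZ_k .
\]

A latch records if and only if its four sources satisfy conditions 1 and 2 for the pinned history. Indeed, in either direction (\ref{latch}) and induction on time show that the true and pinned histories coincide. The pinned history does not depend on the incoming links, tables, or initial states of $w_k$ and $r_k$. Averaging over these first and using Lemma~\ref{rich} gives
\[
1-o_K(1)\le\E Z_k\le1 .
\]
The same computation with four nodes pinned gives $\E Z_kZ_l\le1$ for $k\ne l$. Also $Z_k\le N^{1/8}/\omega$, so $\E Z_k^2\le N^{1/8}/\omega$.

Take $r=r_k$ and $R=\{w_k,r_k\}$ in Sec.~\ref{sC}. The pinned history is the same in $G$ and $G^\circ$, so $Z_k$ is determined by $G^\circ$ and the initial states. Lemma~\ref{source} gives $\E[Z_k\one_{\rm saturated}]\ge1-o_K(1)$. By the Cauchy--Schwarz inequality,
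\[
\Pb(\text{saturated})\ge\frac{(\E[Z\one_{\rm saturated}])^2}{\E Z^2}\ge\frac{1-o_K(1)}{1+N^{1/8}/(n\omega)} .
\]
Since $n\omega$ is at least of order $N^{1/4}$, the denominator tends to one. This proves the first claim. Equation~(\ref{main}) follows because $|\Delta_t-1/2|\le1/2$ always. \epf

\subsection{Finite-size Scaling}

Define $\gamma=\lim_{N\to\infty}\log\bar d/\log N$. For fixed $0<p<1$, Theorem~\ref{t1} gives $\gamma=1$ at all sufficiently large $K$. The same holds when $q$ is as small as $N^{-1/4}$, so a vanishing fraction of local links is enough.

The opposite end of the range is elementary. For fixed $0<p<1$ and any $K>0$, the flipped node has probability bounded away from zero of reading and copying only itself. So $\bar d$ is bounded away from zero. On the other hand, damage is confined to the nodes reachable from $v$, and the expected number of self-avoiding paths of length $t$ ending at a given node is at most $K^t$. Hence $\bar d\le1/(1-K)$ for $K<1$, and there $\gamma=0$. In this ensemble, negative small-world exponents like those fitted in \cite{LT} at low connectivity can only be finite-size effects.

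\section{Conclusion}

We have proved that one flipped bit typically changes a highly connected small-world RBN forever, and that the resulting damage approaches the annealed value $N/2$ as the connectivity grows. The two kinds of links play different roles in the proof. Shortcuts amplify small damage and make collapses rare, while local loops store the perturbation and restart it after any collapse.

The result has limits. Our $K_0$ is very large, so we say nothing about the transition near $K=2$ or the crossing point $K_s$ of \cite{Rohlf,LT}. We control averages over the limit cycle, not every individual time. Purely local networks are not covered, and purely random networks are covered only when the perturbed node is held fixed. The next problem is to show that a single transient flip has the same effect at $p=1$, where the latches used here are absent.

\end{document}
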